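# Schwarzschild rigidity from two harmonic spinors

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Raulot's theorem that a spin, asymptotically isotropic, pseudo-static system bounded by nondegenerate static horizons and generalized quasilocal photon surfaces is a piece of the Schwarzschild manifold. We solve one boundary value problem for the Dirac operator of the given metric twice, taking the data for the second solution from the first. Adding two Lichnerowicz inequalities shows that both solutions are conformally parallel, and this determines the metric. The proof needs no gluing, no compactification and no nonsmooth metrics, and it quotes no positive mass theorem.

## 1. Introduction

### The theorem

Let $(M^n,g)$, $n\ge3$, be a connected smooth Riemannian manifold with nonempty compact boundary $\Sigma$. Let $\nu$ be the unit normal pointing into $M$ and let $H=\operatorname{div}_\Sigma\nu$. Write $R$ and $R_\Sigma$ for the scalar curvatures of $M$ and $\Sigma$. In isotropic coordinates $y\in\mathbb R^n$, with $s=|y|$, the Schwarzschild metric and lapse are
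$$
g_m=\Big(1+\frac{m}{2s^{n-2}}\Big)^{\frac4{n-2}}\delta,\qquad
N_m=\frac{1-\frac{m}{2s^{n-2}}}{1+\frac{m}{2s^{n-2}}}.
$$
The triple $(M,g,N)$ is an *asymptotically isotropic pseudo-static system of mass $m$* if $R\ge0$, the function $N\ge0$ is smooth and harmonic, and $M$ is the union of a compact set and one end. The end is diffeomorphic to the exterior of a ball in $\mathbb R^n$, and on it
$$
g=g_m+O_2(s^{1-n}),\qquad N=N_m+O_2(s^{1-n}).\tag{1}
$$

**Theorem.** *Let $(M,g,N)$ be a spin, asymptotically isotropic, pseudo-static system of mass $m$. Suppose that on each component of $\Sigma$ the functions $N$, $H$ and $\nu(N)$ are constant, and one of the following holds.*

- **(H)** *$N=0$, $H=0$ and $\nu(N)>0$.*
- **(P)** *$N>0$, $H>0$, and for some constant $c>1$, which may depend on the component,*
$$
R_\Sigma\ge\frac{n-2}{n-1}\,cH^2,\qquad 2\nu(N)=\frac{n-2}{n-1}(c-1)HN .
$$

*Then $m>0$, and there is an isometry from $(M,g)$ to $(\{s\ge r_0\},g_m)$, for some $r_0\ge(m/2)^{1/(n-2)}$, under which $N=N_m$.*

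This contains Raulot's theorem [R1, Theorem 2]. His *nondegenerate static horizons* are the totally geodesic components of type (H). His *generalized quasilocal photon surfaces* are the totally umbilical components of type (P). We need no assumption on the trace-free second fundamental form.

### Known proofs

The theorem extends, for spin manifolds, the uniqueness theorems for static black holes [BM, GIS] and photon spheres [CG1]. I know of two methods that treat pseudo-static systems with disconnected boundaries of both types. Both use the metrics
$$
g_\pm=\Big(\frac{1\pm N}2\Big)^{\frac4{n-2}}g
$$
of Bunting and Masood-ul-Alam [BM].

*Cederbaum* [C] (see also [CG1, CG2]) treats the case of equality in the condition on $R_\Sigma$, and does not assume that $M$ is spin. She glues a neck to each photon surface, doubles the result, changes the metric conformally, and closes one end with a point. She then applies the rigidity case of a positive mass theorem for nonsmooth metrics.

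*Raulot* [R1], following a suggestion of W. Simon, applies to $g_+$ Herzlich's positive mass theorem with boundary [He], including its rigidity case. This requires a lower bound for the first Dirac eigenvalue of each boundary component. On photon surfaces with $cN^2\le1$, Friedrich's inequality supplies it. For the other components he compactifies $(M,g_-)$ with a $C^{1,1}$ metric. Using the low-regularity theory of [BC], he then extends the Hijazi–Montiel–Zhang estimate [HMZ] and its equality case. The metric is finally identified in three separate cases.

Later work of Raulot extends the eigenvalue estimate, again through a singular compactification [R2]. For connected boundary he weakens the asymptotics in [R3], using Herzlich's theorem if $cN^2\le1$ and the mass–capacity inequality of Hirsch and Miao [HM] if $cN^2\ge1$. The proof by divergence identities in [CCLS] needs the full static equations and a connected boundary.

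### What is new

We never verify Herzlich's eigenvalue condition. Instead we take a $g$-harmonic spinor $\psi$ that is asymptotically constant, and a decaying $g$-harmonic spinor $\phi$ whose boundary datum is a multiple of $\nu\cdot\psi$. We write the Lichnerowicz inequality for $\psi$ in $g_+$ and for $\phi$ in $g_-$. For an explicit choice of the multiple, the two boundary terms have nonpositive sum on every component, whatever the sign of $1-cN^2$. This coupling (Lemma 1 and Step 4) is the new step. It shows at once that **both** $g_+$ and $g_-$ are Ricci-flat, which makes the identification of the metric elementary.

This removes the necks and the doubling, the compactification, the analysis of nonsmooth metrics, the Hijazi–Montiel–Zhang estimate, the quoted rigidity theorems and the three equality cases. The only existence result needed is Witten's argument [W] for the original smooth metric, with the boundary condition used by Herzlich. It is proved in Lemma 2.

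Three other ideas are borrowed. Matching spinors by Clifford multiplication with the normal comes from the doubling construction for Dirac operators [BW]. Keeping a conformal factor away from zero, instead of compactifying, is a device also used in [MC]. The last step is Brinkmann's argument on conformally related Einstein metrics [Br].

## 2. Standard facts

Let $D$ be the Dirac operator of $g$, with the convention $Y\cdot Y\cdot\psi=-|Y|^2\psi$. Write $\langle\,,\rangle$ for the real part of the Hermitian product and $\|\cdot\|$ for the $L^2(M)$ norm. Integrals refer to $g$. For a local orthonormal frame $(e_j)$ of $\Sigma$, put
$$
A=-\sum_{j=1}^{n-1}\nu\cdot e_j\cdot\nabla_{e_j}-\frac H2 .
$$
This is the intrinsic Dirac operator of $\Sigma$ if $n$ is odd, and its direct sum with its negative if $n$ is even. It is self-adjoint and elliptic, and
$$
A(\nu\cdot\psi)=-\nu\cdot A\psi .\tag{2}
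$$
Let $V_{<0}$, $V_{\le0}$ and $V_{>0}$ be the closed subspaces of $H^{1/2}(\Sigma)$ spanned by the eigenspinors of $A$ with eigenvalues of the indicated sign. Multiplication by locally constant functions preserves them, and $\nu\cdot V_{<0}=V_{>0}$. Boundary integrals containing $A$ are pairings of $H^{-1/2}$ with $H^{1/2}$.

We use four general facts. For the first three, see [BHMMM, HMZ, F].

**(S1) Lichnerowicz formula.** For smooth compactly supported $\psi$, not necessarily zero on $\Sigma$,
$$
\int_M\Big(|\nabla\psi|^2+\frac R4|\psi|^2-|D\psi|^2\Big)=\int_\Sigma\Big\langle\Big(A+\frac H2\Big)\psi,\psi\Big\rangle .
$$
This is the divergence theorem for the one-form $Y\mapsto\langle\nabla_Y\psi+Y\cdot D\psi,\psi\rangle$. We also recall that a connected manifold with a nonzero parallel spinor is Ricci-flat.

**(S2) Conformal change.** Put $a=\frac{n-1}{n-2}$. Let $u>0$ be harmonic on $M$ and locally constant on $\Sigma$. Put $w=u^{-2/(n-2)}$ and $\tilde g=w^{-2}g$. With the usual isometric identification of spinor bundles,
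$$
\tilde R=w^2R,\qquad \tilde H=w\Big(H+2a\frac{\nu(u)}u\Big),\qquad \tilde A=wA,\qquad \tilde D(u^{-a}\psi)=w\,u^{-a}D\psi,
$$
$$
u^a\,\tilde\nabla_Y(u^{-a}\psi)=\nabla_Y\psi-\frac{Y\cdot\nabla u\cdot\psi+n\,Y(u)\psi}{(n-2)u}.\tag{3}
$$
The volume element is multiplied by $u^{2a}/w$, and the area element by $u^{2a}$.

**(S3) Friedrich's inequality.** On each component of $\Sigma$, every eigenvalue of $A$ has square at least $\frac{n-1}{4(n-2)}\min R_\Sigma$.

**(S4) Regularity for the Atiyah–Patodi–Singer condition.** Let $\eta\in L^2$ be orthogonal to $D\xi$ for all smooth compactly supported $\xi$ with $\xi|_\Sigma\in V_{<0}$. Then $\eta$ is smooth up to $\Sigma$, $D\eta=0$, and $\eta|_\Sigma\in V_{\le0}$. This holds on every complete spin manifold with compact boundary, with no curvature assumption. See [BB1, Section 7.2 and Theorem 7.17] and [BB2].

Finally, extend $s$ to a positive function on $M$. Smooth compactly supported spinors satisfy Hardy's inequality
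$$
\|\xi/s\|\le C\|\nabla\xi\| .\tag{4}
$$
On the end, this follows by applying $\int_{s_0}^\infty f^2s^{n-3}ds\le\frac4{(n-2)^2}\int_{s_0}^\infty (f')^2s^{n-1}ds$ to $f=|\xi|$ along rays. The Poincaré inequality for $|\xi|$ then controls the compact part.

Let $\mathcal H$ be the completion of these spinors in the norm $\|\nabla\xi\|$. By (4), it embeds in $H^1_{\rm loc}(M)$ and has a continuous trace map to $H^{1/2}(\Sigma)$. It contains every compactly supported $H^1$ spinor.

## 3. Proof of the theorem

### Step 1. The boundary conditions

In both cases (H) and (P) we have $\nu(N)>0$. So $N$ has no maximum on $\Sigma$ and, being harmonic and nonconstant, none in the interior. Since $N\to1$ at infinity, $0\le N<1$ on $M$.

For $-1\le t\le1$ we may therefore define
$$
u_t=\frac{1+tN}2,\qquad w_t=u_t^{-\frac2{n-2}},\qquad g_t=w_t^{-2}g,\qquad h_t=\frac H2+a\,\frac{t\,\nu(N)}{1+tN}.
$$
We write $\pm$ for the index $t=\pm1$. On $\Sigma$, both $w_t$ and $h_t$ are locally constant.

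**Lemma 1.** *There are locally constant functions $\lambda\ge0$ and $0<\theta\le1$ on $\Sigma$ such that, on each component, all eigenvalues of $A$ have absolute value at least $\lambda$, and*
$$
h_-\le\frac H2\le\lambda,\qquad h_++\theta h_-=(1-\theta)\lambda .\tag{5}
$$

*Proof.* We have $h_-\le H/2$ because $\nu(N)>0$. In case (H), $h_\pm=\pm a\,\nu(N)$, and we take $\lambda=0$ and $\theta=1$.

In case (P), put $k=\sqrt c>1$ and $\lambda=kH/2$. The eigenvalue bound is (S3). Since $a\,\nu(N)=\frac12(k^2-1)HN$, we have $h_\pm=\frac H2\,\frac{1\pm k^2N}{1\pm N}$. Hence
$$
h_+-\lambda=-\frac H2\,\frac{k-1}{1+N}\,(1-kN),\qquad
h_-+\lambda=\frac H2\,\frac{k+1}{1-N}\,(1-kN).
$$
Thus $(h_+-\lambda)+\theta(h_-+\lambda)=0$ for
$$
\theta=\frac{(k-1)(1-N)}{(k+1)(1+N)}\in(0,1).\qquad\square
$$

In particular, on every component $\Sigma_i$,
$$
\int_{\Sigma_i}\langle(A+\lambda)\zeta,\zeta\rangle\le0\qquad\text{for all }\zeta\in V_{\le0}.\tag{6}
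$$

### Step 2. Solving the Dirac equation

Let $\mathcal H_{<0}$ be the closed subspace of those $\xi\in\mathcal H$ with $\xi|_\Sigma\in V_{<0}$.

**Lemma 2.** *The map $D:\mathcal H_{<0}\to L^2$ is onto.*

*Proof.* Drop the term $R\ge0$ in (S1). The resulting inequality extends to $\mathcal H$ by continuity. Together with (6) and $H/2\le\lambda$, it gives
$$
\|\nabla\xi\|\le\|D\xi\|\qquad\text{for }\xi\in\mathcal H\text{ with }\xi|_\Sigma\in V_{\le0}.\tag{7}
$$
So the range is closed.

Let $\eta\in L^2$ be orthogonal to the range. By (S4), $\eta$ is smooth, $D\eta=0$ and $\eta|_\Sigma\in V_{\le0}$. For large $j$, choose a compactly supported cutoff $\chi_j$ equal to $1$ on $\{s\le j\}$, with $|\nabla\chi_j|\le C/j$. By (4) and (7),
$$
\|\chi_j\eta/s\|\le C\|D(\chi_j\eta)\|=C\|\nabla\chi_j\cdot\eta\|\longrightarrow0 .
$$
Hence $\eta=0$. $\square$

### Step 3. Two energy inequalities

Let $\nabla^t\psi$ denote the right side of (3) for $u=u_t$, and put
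$$
E_t(\psi)=\int_Mw_t|\nabla^t\psi|^2,\qquad B_t(\psi)=\int_\Sigma w_t\langle(A+h_t)\psi,\psi\rangle .
$$
Thus $E_t(\psi)=0$ means that $u_t^{-a}\psi$ is parallel for $g_t$.

By (1), $u_+=(1+\frac m{2s^{n-2}})^{-1}+O_2(s^{1-n})$, and therefore
$$
g_+=\delta+O_2(s^{1-n}).\tag{8}
$$
Orthonormalize the coordinate frame for $g_+$. The resulting frame lifts to the spin structure, since the end is simply connected. A unit spinor $\epsilon$ with constant components in this frame has $g_+$-covariant derivative $O(s^{-n})$.

Fix a smooth spinor $\psi_0$ that vanishes near $\Sigma$ and equals $u_+^a\epsilon$ for large $s$. By (S2), $\nabla^+\psi_0$ and $D\psi_0$ are $O(s^{-n})$, so they lie in $L^2$. Since $|\psi_0|\to1$, inequality (4) shows that $\psi_0\notin\mathcal H$.

**Lemma 3.** *If $\psi\in\psi_0+\mathcal H$ and $D\psi=0$, then $E_+(\psi)\le B_+(\psi)$. If $\phi\in\mathcal H$ and $D\phi=0$, then $E_-(\phi)\le B_-(\phi)$.*

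*Proof.* Let $\xi$ be smooth and compactly supported. Apply (S1) to $u_t^{-a}\xi$ in the metric $g_t$, whose scalar curvature is nonnegative. By (S2), this gives
$$
E_t(\xi)\le\int_Mw_t|D\xi|^2+B_t(\xi).\tag{9}
$$
For $t=1$, (9) also holds when $\xi-\psi_0$ is smooth and compactly supported. Indeed, the additional flux through the sphere $\{s=j\}$ is $O(j^{n-1}\cdot j^{-n})$, which tends to zero.

For fixed $t>-1$, the function $u_t$ lies between two positive constants and $|\nabla u_t|\le C/s$. So $\nabla^t:\mathcal H\to L^2$ is bounded, by (4). By continuity, (9) holds on $\mathcal H$ for all $t>-1$, and on $\psi_0+\mathcal H$ for $t=1$. This proves the first claim, and also gives $E_t(\phi)\le B_t(\phi)$ for $t>-1$.

Now let $t\downarrow-1$. Since $N<1$, the integrand of $E_t(\phi)$ converges pointwise to that of $E_-(\phi)$, and $B_t(\phi)\to B_-(\phi)$. Fatou's lemma gives the second claim. $\square$

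### Step 4. Adding the inequalities

Let $X$ be a smooth compactly supported vector field with
$$
X=\sqrt{\theta w_+/w_-}\;\nu\qquad\text{on }\Sigma .
$$
Apply Lemma 2 twice. First choose $\xi\in\mathcal H_{<0}$ with $D\xi=-D\psi_0$, and put $\psi=\psi_0+\xi$. Then $X\cdot\psi\in\mathcal H$. Next choose $\zeta\in\mathcal H_{<0}$ with $D\zeta=-D(X\cdot\psi)$, and put $\phi=X\cdot\psi+\zeta$. Both $\psi$ and $\phi$ are harmonic, and Lemma 3 applies to them.

On $\Sigma$ we have $\psi,\zeta\in V_{<0}$ and $X\cdot\psi\in V_{>0}$. These two subspaces are orthogonal for the form $B_-$, because $w_-$ and $h_-$ are locally constant. Also $B_-(\zeta)\le0$, by (6) and $h_-\le\lambda$. Using (2), we obtain
$$
B_-(\phi)\le B_-(X\cdot\psi)=\int_\Sigma\theta\,w_+\langle(-A+h_-)\psi,\psi\rangle .
$$
Now add the two inequalities of Lemma 3, and use (5) and (6):
$$
\begin{aligned}
E_+(\psi)+E_-(\phi)&\le\int_\Sigma w_+\big\langle\big((1-\theta)A+h_++\theta h_-\big)\psi,\psi\big\rangle\\
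&=\int_\Sigma(1-\theta)\,w_+\langle(A+\lambda)\psi,\psi\rangle\;\le\;0 .
\end{aligned}\tag{10}
$$
So $u_+^{-a}\psi$ is parallel for $g_+$, and $u_-^{-a}\phi$ is parallel for $g_-$.

Neither spinor is zero. First, $\psi\ne0$ because $\psi_0\notin\mathcal H$. Parallel spinors have constant length, so $\psi|_\Sigma\neq0$. Then $\phi\ne0$, because the $V_{>0}$-component of $\phi|_\Sigma$ is $X\cdot\psi\neq0$. Hence **$g_+$ and $g_-$ are both Ricci-flat.**

### Step 5. Identifying the metric

In this step, $\nabla$, $\Delta$ and norms refer to $g_+$. We have $g_-=\rho^{-2}g_+$, where
$$
\rho=\Big(\frac{1+N}{1-N}\Big)^{\frac2{n-2}}.
$$
Since both metrics are Ricci-flat, the conformal transformation law for the Ricci tensor reads
$$
(n-2)\rho\,\nabla^2\rho+\big(\rho\,\Delta\rho-(n-1)|\nabla\rho|^2\big)g_+=0 .
$$
So $\nabla^2\rho=fg_+$ for some function $f$, and substituting back gives $|\nabla\rho|^2=2f\rho$. Differentiating this gives $2f\,d\rho=2f\,d\rho+2\rho\,df$. Thus $f$ is constant, and it is positive because $\rho$ is not constant. The function $r=\sqrt{2\rho/f}$ therefore satisfies
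$$
|\nabla r|=1,\qquad\nabla^2(r^2/2)=g_+ .\tag{11}
$$

The function $r$ is positive, and it is proper because $N\to1$. It is locally constant on $\Sigma$, where $\nabla r$ points into $M$. Hence every integral curve of $\nabla r$ exists for all forward time, and reaches $\Sigma$ exactly once in backward time. The flow is thus a diffeomorphism $\Sigma\times[0,\infty)\to M$. In particular $\Sigma$ is connected, and $r$ has a single value $r_0$ on it.

By (11), $g_+=dr^2+\gamma_r$, where the metrics $\gamma_r$ on $\Sigma$ satisfy $r\,\partial_r\gamma_r=2\gamma_r$. So, for a fixed metric $\sigma$,
$$
g_+=dr^2+r^2\sigma\qquad\text{on }[r_0,\infty)\times\Sigma .
$$
A plane tangent to $\Sigma$ with $\sigma$-curvature $K$ has $g_+$-curvature $(K-1)/r^2$. By (8), the curvature of $g_+$ is $o(s^{-2})$, and $r=O(s)$ because $|\nabla r|=1$. Hence $K=1$. The flow also pushes every loop into the simply connected end, so $M$ and $\Sigma$ are simply connected. Therefore $(\Sigma,\sigma)$ is the unit sphere, and $(M,g_+)$ is the Euclidean region $\{r\ge r_0\}$.

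By the definition of $r$, we have $\frac{1-N}{1+N}=\frac{\mu}{2r^{n-2}}$ for a constant $\mu>0$. Consequently $u_+^{-1}=1+\frac\mu{2r^{n-2}}$, and
$$
g=\Big(1+\frac\mu{2r^{n-2}}\Big)^{\frac4{n-2}}\delta,\qquad N=\frac{1-\frac\mu{2r^{n-2}}}{1+\frac\mu{2r^{n-2}}}.
$$
The condition $N\ge0$ gives $r_0^{n-2}\ge\mu/2$.

Finally, $N$ is $g$-harmonic, so its $g$-flux $\int_\Sigma\nu(N)$ can be computed at infinity. The last display gives $(n-2)|S^{n-1}|\,\mu$, while (1) gives $(n-2)|S^{n-1}|\,m$. Hence $m=\mu>0$, and the theorem is proved. $\blacksquare$

## 4. A remark on weaker asymptotics

The same proof gives a mass inequality. Keep the other hypotheses, but replace (1) by
$$
g=\delta+O_2(s^{-\tau}),\qquad R\in L^1,\qquad N=1-ms^{2-n}+O_2(s^{2-n-\varepsilon}),
$$
where $\frac{n-2}2<\tau\le n-2$ and $\varepsilon>0$. Then $g_+$ is asymptotically flat of order $\tau$, with ADM mass $m_{\rm ADM}(g)-m$. Its curvature is still $o(s^{-2})$. The quantities $\nabla^+\psi_0$ and $D\psi_0$ are $O(s^{-1-\tau})$, so they still lie in $L^2$.

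The only change is the flux at infinity in Lemma 3. By Witten's computation [W, Ba], it now tends to $\frac{n-1}2|S^{n-1}|\,m_{\rm ADM}(g_+)$. So (10) becomes
$$
E_+(\psi)+E_-(\phi)\le\frac{n-1}2\,|S^{n-1}|\,\big(m_{\rm ADM}(g)-m\big).
$$
Thus $m_{\rm ADM}(g)\ge m$, and equality implies the conclusion of the theorem. For connected boundary, compare [R3].
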